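\documentclass[12pt]{iopart}
\usepackage{amsfonts}

\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\tL{\tilde{\Lambda}}
\def\cN{\mathcal{N}}
\def\hh{\mathrm{h}}
\def\pp{\mathrm{p}}

\begin{document}

\title[One recursion for Dicke-Jaynes-Cummings-Gaudin models]{One recursion for the hole-like Bethe Ansatz and the eigenvalue-based determinants of Dicke-Jaynes-Cummings-Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Tschirhart and Faribault on $N$ spins-1/2 coupled to one bosonic mode, namely the hole-like Bethe Ansatz and the eigenvalue-based determinant for the domain wall partition function. Both follow from one linear recursion obeyed by the amplitudes of an arbitrary Bethe state. This recursion is half of the eigenvalue problem. Because the conserved charges commute, the other half reduces to $N$ components, which are the quadratic Bethe equations. Solving the same recursion by Cramer's rule gives the determinant. The proof holds for any number of excitations and never computes the unwanted terms of the algebraic Bethe Ansatz.
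\end{abstract}

\section{Introduction}

The models of Dicke \cite{dicke} and of Jaynes and Cummings \cite{JC}, in which two-level atoms exchange quanta with one mode of light, belong to a family of integrable systems of Gaudin type \cite{gaudin,jurco,duk}. The eigenstates of these Dicke-Jaynes-Cummings-Gaudin (DJCG) models are usually labelled by rapidities. They can also be labelled by the eigenvalues of the conserved charges, which solve quadratic equations \cite{babelon,solver}.

For models made of spins only, Faribault and Schuricht \cite{FS} expressed scalar products as determinants in these eigenvalues, by building each eigenstate both from the lowest and from the highest weight state. A boson has no highest weight state. Tschirhart and Faribault \cite{TF} showed that DJCG eigenstates can nevertheless be built by lowering from a state with $M$ bosons and all spins up, at the price of an inhomogeneous term in the Bethe equations. They also found a determinant for the domain wall partition function, and deduced norms and form factors from these two results.

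Their proof of the first result computes the off-shell action of the charges. It then cancels each coefficient of the unwanted terms by repeated resummation over tuples of rapidities, followed by Lagrange interpolation. The same scheme is used in \cite{FT}, while the modified algebraic Bethe Ansatz treats such inhomogeneous terms through an additional off-shell identity \cite{avan}. The determinant is proved in \cite{TF} by a separate induction on poles and residues. Claeys {\it et al} later recovered it as a contraction limit of XXZ spin models \cite{claeys15}, and traced its spin-only version to Borchardt's identity and the inverse of the Cauchy matrix \cite{claeys17}. For spin-only models, Links \cite{links} and Faribault and Dimo \cite{FD} analysed the eigenstates through quadratic identities between the charges themselves.

Here both results of \cite{TF} are derived from a single recursion, with none of these tools. The recursion comes from the partial fraction identity familiar from Richardson's solution of the pairing model \cite{richardson}, and the passage from rapidities to quadratic equations is that of \cite{babelon,solver}. Letting the charges generate a wave function from one of its components is in the spirit of Maillet and Niccoli \cite{MN}. The steps which we have not found in earlier work are the commutativity argument of section \ref{sec:key} and the reading of the recursion as Cramer's rule.

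Section \ref{sec:model} fixes the notation and section \ref{sec:rec} derives the recursion. The hole-like Ansatz is proved in section \ref{sec:hole} and the determinant in section \ref{sec:det}, which completes the proof. Its consequences for norms and form factors are collected in section \ref{sec:ff}.

\section{The spin-boson realisation}
\label{sec:model}

Take $N$ spins-1/2, a boson $b$, pairwise distinct numbers $\epsilon_1 \dots \epsilon_N$, a coupling $V\ne 0$ and a frequency $\omega$. These parameters may be complex until section \ref{sec:ff}. We write $\epsilon_{kj}=\epsilon_k-\epsilon_j$ and $x_k=(\epsilon_k-\omega)/V^2$. The Gaudin operators and the conserved charges are
\bea
\mathrm{S}^+(u)=b^\dag+\sum_{j=1}^N\frac{V S^+_j}{u-\epsilon_j},\qquad
\mathrm{S}^-(u)=b+\sum_{j=1}^N\frac{V S^-_j}{u-\epsilon_j},
\\
R_k=(\epsilon_k-\omega)S^z_k+V\left(b^\dag S^-_k+bS^+_k\right)+\sum_{j\ne k}\frac{2V^2}{\epsilon_{kj}}\,\vec S_k\cdot\vec S_j .
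\label{charges}
\eea
The operator $P_{kj}=2\vec S_k\cdot\vec S_j+\frac12$ exchanges spins $k$ and $j$. The only fact we need about the model is the classical one \cite{gaudin,duk} that $[R_j,R_k]=0$.\footnote{Up to a constant, $R_k=h_k+V^2G_k$, where $h_k$ denotes the first two terms of (\ref{charges}) and $G_k=\sum_{l\ne k}P_{kl}/\epsilon_{kl}$. Each third site $l$ contributes $[P_{jk},P_{kl}](\epsilon_{jl}-\epsilon_{jk}-\epsilon_{kl})/(\epsilon_{jk}\epsilon_{kl}\epsilon_{jl})=0$ to $[G_j,G_k]$. The rest of $[R_j,R_k]$ is the sum of $[h_j,h_k]=V^2[S^z_j,P_{jk}]$ and $V^2[h_j+h_k,P_{jk}]/\epsilon_{kj}=-V^2[S^z_j,P_{jk}]$.}

The charges conserve $b^\dag b+\sum_k(S^z_k+\frac12)$, whose eigenvalue $M\ge0$ labels the sectors. The generating function $\mathrm{S}^2(u)$ of \cite{TF} is a linear combination of this operator, the $R_k$ and the identity, so it is enough to diagonalise the $R_k$ in each sector. The particle-like and hole-like Bethe states of sector $M$ are
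\bea
|\lambda\rangle=\prod_{a=1}^M\mathrm{S}^+(\lambda_a)\,|0;\downarrow\dots\downarrow\rangle,\qquad
|\mu\rangle=\prod_{a=1}^N\mathrm{S}^-(\mu_a)\,|M;\uparrow\dots\uparrow\rangle,
\eea
where the first entry of a ket is the occupation of the normalised bosonic state. Rapidities are always different from the $\epsilon_k$, and to any finite list $\nu$ of them we attach the variables $\Lambda^\nu_k=\sum_a 1/(\epsilon_k-\nu_a)$.

We parametrise a candidate set of eigenvalues by $N$ numbers $\Lambda_k$, or equivalently by $\tL_k=\Lambda_k-x_k$:
\bea
\frac{r_k}{V^2}=\frac12\sum_{j\ne k}\frac1{\epsilon_{kj}}+\frac{x_k}2-\Lambda_k
=\frac12\sum_{j\ne k}\frac1{\epsilon_{kj}}-\frac{x_k}2-\tL_k .
\label{rk}
\eea
With this choice,
\bea
\frac{R_k-r_k}{V^2}=\frac{b^\dag S^-_k+bS^+_k}{V}+\sum_{j\ne k}\frac{P_{kj}-1}{\epsilon_{kj}}
+\left\{\begin{array}{ll}\Lambda_k&\mbox{if spin $k$ is up,}\\ \tL_k&\mbox{if spin $k$ is down.}\end{array}\right.
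\label{shifted}
\eea
The quadratic Bethe equations, in their hole and particle forms, are
\bea
\Lambda_k\tL_k=\sum_{j\ne k}\frac{\Lambda_k-\Lambda_j}{\epsilon_{kj}}+\frac{M-N+1}{V^2}
=\sum_{j\ne k}\frac{\tL_k-\tL_j}{\epsilon_{kj}}+\frac{M}{V^2}.
\label{quad}
\eea
The second equality is an identity, since $x_k-x_j=\epsilon_{kj}/V^2$.

\section{Amplitudes of Bethe states}
\label{sec:rec}

For a subset $I$ of $\cN=\{1\dots N\}$ we put $S^\pm_I=\prod_{i\in I}S^\pm_i$, and we write $I+k$ or $I-k$ when an element is added or removed. Since $(S^+_i)^2=0$, any $n$ rapidities give
\bea
\fl
\prod_{a=1}^n\mathrm{S}^+(\nu_a)=\sum_{|I|\le n}Z_I\,V^{|I|}(b^\dag)^{n-|I|}S^+_I,
\qquad
Z_I=\sum_{\sigma}\prod_{i\in I}\frac1{\nu_{\sigma(i)}-\epsilon_i},
\label{expand}
\eea
where $\sigma$ runs over the injections of $I$ into $\{1\dots n\}$. Thus $Z_\emptyset=1$, and $Z_I=0$ for $|I|>n$. The product of the $\mathrm{S}^-(\nu_a)$ has the same expansion, with $b$ and $S^-_I$ in place of $b^\dag$ and $S^+_I$.

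Let $k\notin I$ and multiply $Z_I$ by $-\Lambda^\nu_k=\sum_a1/(\nu_a-\epsilon_k)$. The terms in which $\sigma$ does not use $a$ add up to $Z_{I+k}$. Those in which $a=\sigma(j)$ contain the factor
\bea
\frac1{(\nu_a-\epsilon_k)(\nu_a-\epsilon_j)}=\frac1{\epsilon_{kj}}\left(\frac1{\nu_a-\epsilon_k}-\frac1{\nu_a-\epsilon_j}\right),
\label{pf}
\eea
and so add up to $(Z_{I+k-j}-Z_I)/\epsilon_{kj}$. Hence $f=Z$ solves, with $\Lambda=\Lambda^\nu$, the recursion
\bea
f_{I+k}+\Lambda_kf_I+\sum_{j\in I}\frac{f_{I+k-j}-f_I}{\epsilon_{kj}}=0\qquad(k\notin I).
\label{rec}
\eea
It expresses $f_{I+k}$ through values of $f$ on smaller sets, so {\it a solution is determined by $\Lambda$ and $f_\emptyset$}. In particular $Z_{\{k\}}=-\Lambda_k$.

\section{Hole-like Bethe Ansatz}
\label{sec:hole}

We now prove the first result of \cite{TF}. {\it Let $M\ge0$, and let $\mu_1\dots\mu_N$ be pairwise distinct and satisfy
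\bea
\fl
\frac{\mu_a-\omega}{V^2}+\sum_{i=1}^N\frac1{\mu_a-\epsilon_i}-\sum_{c\ne a}\frac2{\mu_a-\mu_c}
=\frac{M+1}{V^2}\,\frac{\prod_{i=1}^N(\mu_a-\epsilon_i)}{\prod_{c\ne a}(\mu_a-\mu_c)}
\qquad(a=1\dots N).
\label{bethe}
\eea
Then $\Lambda=\Lambda^\mu$ solves (\ref{quad}), and $R_k|\mu\rangle=r_k|\mu\rangle$ for all $k$, with $r_k$ given by (\ref{rk}). Moreover $|\mu\rangle$ is a multiple of $|\lambda\rangle$ whenever $\Lambda^\lambda_k=\Lambda^\mu_k-x_k$ for all $k$.}

\subsection{Action of the charges}

By (\ref{expand}), $|\mu\rangle=\sum_IZ_I|I\rangle_\hh$, where
\bea
|I\rangle_\hh=V^{|I|}\,b^{N-|I|}S^-_I\,|M;\uparrow\dots\uparrow\rangle .
\eea
For $k\notin I$ one has
\bea
\fl
\frac{bS^+_k}V\,|I+k\rangle_\hh=|I\rangle_\hh,\qquad
\frac{b^\dag S^-_k}V\,|I\rangle_\hh=\frac{M-N+|I|+1}{V^2}\,|I+k\rangle_\hh ,
\eea
even when some of these vectors vanish. Equation (\ref{shifted}) therefore gives
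\bea
(R_k-r_k)\sum_If_I|I\rangle_\hh=V^2\sum_I(T_kf)_I|I\rangle_\hh ,
\label{action}
\eea
where the $2^N\times2^N$ matrix $T_k$ is defined by
\bea
\fl
(T_kf)_I=f_{I+k}+\Lambda_kf_I+\sum_{j\in I}\frac{f_{I+k-j}-f_I}{\epsilon_{kj}}&\qquad(k\notin I),
\label{Tout}\\
\fl
(T_kf)_I=\frac{M-N+|I|}{V^2}f_{I-k}+\tL_kf_I+\sum_{j\notin I}\frac{f_{I-k+j}-f_I}{\epsilon_{kj}}&\qquad(k\in I).
\label{Tin}
\eea
For $M\ge N$ the vectors $|I\rangle_\hh$ are linearly independent, so the $T_k$ commute because the $R_k$ do. At fixed $\Lambda$ the entries of $[T_j,T_k]$ are polynomials in $M$, so the $T_k$ commute for every $M$.

\subsection{The quadratic equations are sufficient}
\label{sec:key}

Let $Z$ solve (\ref{rec}) with $Z_\emptyset=1$, suppose that $\Lambda$ solves (\ref{quad}), and put $\phi^k=T_kZ$. We show that every $\phi^k$ is zero.

If $k\notin I$, then $\phi^k_I=0$ is the recursion (\ref{rec}) itself. If $I=\{k\}$, then (\ref{Tin}) and (\ref{quad}) give
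\bea
\phi^k_{\{k\}}=\frac{M-N+1}{V^2}-\tL_k\Lambda_k+\sum_{j\ne k}\frac{\Lambda_k-\Lambda_j}{\epsilon_{kj}}=0 .
\eea
Assume now that all the $\phi^l$ vanish on sets of size at most $m$, where $m\ge1$. Take a set $K$ of size $m+1$ which contains $k$, and choose $j\in K$ with $j\ne k$. Then
\bea
\phi^k_K=(T_j\phi^k)_{K-j}=(T_k\phi^j)_{K-j}=0 .
\label{key}
\eea
The first equality is (\ref{Tout}), whose other terms involve sets of size $m$. The second is $T_jT_kZ=T_kT_jZ$. The third holds because $k\in K-j$, so that (\ref{Tin}) applies and involves only sets of size at most $m$.

By induction $T_kZ=0$, and (\ref{action}) shows that $R_k-r_k$ annihilates $\sum_IZ_I|I\rangle_\hh$.

\subsection{Bethe equations}
\label{sec:be}

To obtain $R_k|\mu\rangle=r_k|\mu\rangle$ it remains to check that (\ref{bethe}) implies (\ref{quad}) for $\Lambda=\Lambda^\mu$. Divide (\ref{bethe}) by $\epsilon_k-\mu_a$ and sum over $a$. Using (\ref{pf}) for the second term on the left, and symmetrising the third in $a$ and $c$, the three terms become
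\bea
\fl
\left[x_k\Lambda_k-\frac N{V^2}\right]
+\left[\sum_{j\ne k}\frac{\Lambda_k-\Lambda_j}{\epsilon_{kj}}-\sum_a\frac1{(\epsilon_k-\mu_a)^2}\right]
-\sum_{a\ne c}\frac1{(\epsilon_k-\mu_a)(\epsilon_k-\mu_c)} .
\eea
The last two sums combine into $-\Lambda_k^2$. The right hand side becomes $-(M+1)/V^2$, as one sees by putting $u=\epsilon_k$ in the partial fraction expansion
\bea
\frac{\prod_i(u-\epsilon_i)}{\prod_a(u-\mu_a)}=1+\sum_a\frac1{u-\mu_a}\,\frac{\prod_i(\mu_a-\epsilon_i)}{\prod_{c\ne a}(\mu_a-\mu_c)} .
\eea
The resulting equation is (\ref{quad}).

\subsection{Correspondence between the two representations}
\label{sec:corr}

The vectors
\bea
|I\rangle_\pp=V^{|I|}(b^\dag)^{M-|I|}S^+_I\,|0;\downarrow\dots\downarrow\rangle\qquad(|I|\le M)
\eea
form a basis of sector $M$. Let $\psi=\sum_If_I|I\rangle_\pp$ satisfy $R_k\psi=r_k\psi$ for all $k$, and set $f_I=0$ for $|I|>M$. For $k\notin I$, equation (\ref{shifted}) shows that the coefficient of $|I\rangle_\pp$ in $(R_k-r_k)\psi/V^2$ is the left hand side of (\ref{rec}), with $\tL$ in place of $\Lambda$. So $f$ solves that recursion, and $\psi$ is determined by its eigenvalues and by $f_\emptyset$.

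If $\Lambda^\lambda=\tL$, the amplitudes of $|\lambda\rangle$ solve the same recursion, and therefore $\psi=f_\emptyset|\lambda\rangle$. We apply this to $\psi=|\mu\rangle$. Since $|\cN\rangle_\hh=V^N|\emptyset\rangle_\pp/\sqrt{M!}$, we find
\bea
|\mu\rangle=\frac{V^N}{\sqrt{M!}}\,Z_\cN\,|\lambda\rangle ,
\label{corr}
\eea
where $Z_\cN$ is the amplitude built from the $\mu_a$. This completes the proof of the first result.

\section{Partition function}
\label{sec:det}

For any $\Lambda\in\mathbb{C}^N$ and $I\subseteq\cN$, let $J_I(\Lambda)$ be the matrix with rows and columns labelled by $I$ and entries
\bea
(J_I)_{aa}=\sum_{c\in I-a}\frac1{\epsilon_{ac}}-\Lambda_a,\qquad (J_I)_{ac}=\frac1{\epsilon_{ac}}\quad(a\ne c).
\eea
The second result of \cite{TF} reads as follows. {\it Let $|M;\uparrow_I\rangle$ be the normalised state with $M$ bosons whose up spins are those of $I$, and let $m=|I|$. For arbitrary rapidities $\nu_1\dots\nu_{M+m}$,}
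\bea
\langle M;\uparrow_I|\prod_{a=1}^{M+m}\mathrm{S}^+(\nu_a)\,|0;\downarrow\dots\downarrow\rangle=\sqrt{M!}\;V^m\det J_I(\Lambda^\nu).
\label{dwpf}
\eea

By (\ref{expand}) the left hand side is $\sqrt{M!}\,V^mZ_I$. Since $\det J_\emptyset=1$, we only have to show that the determinants solve (\ref{rec}). With $K=I+k$, that recursion is the linear system
\bea
\sum_{j\in K}f_{K-j}\,(J_K)_{jk}=f_K\qquad(k\in K).
\label{linear}
\eea
Let $J^{[j]}_K$ be $J_K$ with row $j$ replaced by a row of ones. Cramer's rule, in the form $\mathrm{adj}(J_K)J_K=\det J_K$ which does not require invertibility, gives $\sum_j\det J^{[j]}_K\,(J_K)_{jk}=\det J_K$ for every $k\in K$.

Now subtract column $j$ of $J^{[j]}_K$ from each of the other columns. Row $j$ keeps only its diagonal entry $1$, and the entries with $a,c\ne j$ become
\bea
(J_K)_{ac}-\frac1{\epsilon_{aj}}=\frac1{\epsilon_{aj}}\,(J_{K-j})_{ac}\;\epsilon_{cj},
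\eea
both for $a=c$ and for $a\ne c$. This is $J_{K-j}$ conjugated by a diagonal matrix, so $\det J^{[j]}_K=\det J_{K-j}$. Hence $f_I=\det J_I$ solves (\ref{linear}), which proves (\ref{dwpf}).

\section{Form factors}
\label{sec:ff}

From now on $\epsilon_k$, $\omega$ and $V$ are real, and bras are the transposes of kets in the occupation basis. As the determinants solve (\ref{rec}) for every $\Lambda$, we can dispense with rapidities. We write $Z_I(\Lambda)=\det J_I(\Lambda)$ and
\bea
|\hh(\Lambda)\rangle=\sum_IZ_I(\Lambda)|I\rangle_\hh,\qquad
|\pp(\tL)\rangle=\sum_{|I|\le M}Z_I(\tL)|I\rangle_\pp ,
\eea
so that $|\mu\rangle=|\hh(\Lambda^\mu)\rangle$ and $|\lambda\rangle=|\pp(\Lambda^\lambda)\rangle$.

By section \ref{sec:corr}, every eigenstate of sector $M$ is proportional to some $|\pp(\tL)\rangle$ with $Z_I(\tL)=0$ for $|I|>M$. Its eigenvalues solve (\ref{quad}). For $M\ge1$ this is the coefficient of $|\{k\}\rangle_\pp$ in the eigenvalue equation of $R_k$, and for $M=0$ one has $\tL=0$. Sections \ref{sec:key} and \ref{sec:corr} then give, for every eigenstate,
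\bea
|\hh(\Lambda)\rangle=C\,|\pp(\tL)\rangle,\qquad C=\frac{V^N}{\sqrt{M!}}\det J_\cN(\Lambda).
\label{ratio}
\eea

\subsection{Normalisations}

Splitting the injections in (\ref{expand}) between two lists of rapidities gives
\bea
\sum_{I\subseteq K}Z_I(\Lambda)\,Z_{K\setminus I}(\Lambda')=Z_K(\Lambda+\Lambda').
\label{conv}
\eea
This holds for all $\Lambda$ and $\Lambda'$, because any $\Lambda$ equals $\Lambda^\nu$ for the roots $\nu$ of a polynomial with $Q(\epsilon_k)=1$ and $Q'(\epsilon_k)=\Lambda_k$. The vector $|I\rangle_\pp$ has overlap $\sqrt{M!}\,V^N$ with $|\cN\setminus I\rangle_\hh$ and is orthogonal to the other hole vectors. Therefore
\bea
\langle\hh(\Lambda')|\pp(\tL)\rangle=\sqrt{M!}\;V^N\det J_\cN(\Lambda'+\tL)
\label{overlap}
\eea
for any $\Lambda'$, provided $Z_I(\tL)=0$ for $|I|>M$. This condition holds when $|\pp(\tL)\rangle$ is an eigenstate or an arbitrary Bethe state.

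For the two representations of one eigenstate, (\ref{overlap}) and (\ref{ratio}) give the product and the ratio of the normalisation constants. When $C\ne0$,
\bea
\langle\pp(\tL)|\pp(\tL)\rangle=M!\;\frac{\det J_\cN(2\tL+x)}{\det J_\cN(\tL+x)} .
\eea

The vanishing of $C$ is not discussed in \cite{TF}. For $M\ge N$ it cannot occur, because the $|I\rangle_\hh$ are independent and $Z_\emptyset=1$. For $M<N$ it can. With $N=2$, $M=0$, $\epsilon_{1,2}=\pm1$ and $\omega=0$, any distinct pair with $\mu_1\mu_2=1$ solves (\ref{bethe}) and gives $|\mu\rangle=0$.

Such exceptions are limited to finitely many $\omega$. Indeed, the product of the $C$ over the eigenstates of a sector is the determinant of a polynomial in $\omega$ and the $R_k$, hence a polynomial in $\omega$. For large $\omega$ we have $R_k=-\omega S^z_k+O(1)$. So each eigenstate has $V^2\Lambda_k=-\omega+O(1)$ for all $k$ in the set $K$ of down spins of some basis state of the sector. Then $Z_K(\Lambda)|K\rangle_\hh\ne0$, and thus $C\ne0$.

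\subsection{Raising and lowering operators}

Let $|\pp(\tL)\rangle$ be an eigenstate or a Bethe state of sector $M-1$. The operator $b^\dag$ maps $|I\rangle_\pp$ to the vector $|I\rangle_\pp$ of sector $M$, and $VS^+_k$ maps it to $|I+k\rangle_\pp$ when $k\notin I$. Equation (\ref{conv}) gives
\bea
\langle\hh(\Lambda')|\,b^\dag\,|\pp(\tL)\rangle=\sqrt{M!}\;V^N\det J_\cN(\Lambda'+\tL),\\
\langle\hh(\Lambda')|\,S^+_k\,|\pp(\tL)\rangle=\sqrt{M!}\;V^{N-1}\det J_{\cN-k}(\Lambda'+\tL).
\eea
The form factors of $b$ and $S^-_k$ follow by transposition.

\subsection{Number operators}

Here we follow \cite{TF}. Let $\langle m|=\langle\hh(\Lambda^m)|$ and $|n\rangle=|\pp(\tL^n)\rangle$ represent eigenstates of sector $M$. The joint eigenspaces are one-dimensional, so some real combination of the $R_k$ has simple spectrum in the sector, and $\tL^n$ is smooth in $\omega$. Differentiating $(R_k-r^n_k)|n\rangle=0$ and using $\partial_\omega R_k=-S^z_k$, we obtain
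\bea
\fl
\langle m|S^z_k|n\rangle=\left(V^2\partial_\omega\tL^n_k-\frac12\right)\langle m|n\rangle
+V^2\left(\tL^n_k-\tL^m_k\right)\langle m|\partial_\omega n\rangle .
\label{sz}
\eea
Only the first term survives for $m=n$, and only the second for $m\ne n$. By (\ref{overlap}),
\bea
\langle m|\partial_\omega n\rangle=-\sqrt{M!}\;V^N\sum_{a=1}^N\partial_\omega\tL^n_a\,\det J^{(a)},
\label{der}
\eea
where $J^{(a)}$ is $J_\cN(\Lambda^m+\tL^n)$ with row and column $a$ deleted. (The factor $V^2$ in the first term of (\ref{sz}) and the sign of (\ref{der}) are missing in the preprint version of \cite{TF}.)

Differentiating (\ref{quad}) shows that the derivatives solve the linear system
\bea
J_\cN(2\tL^n+x)^{T}\,\partial_\omega\tL^n=-\tL^n/V^2 ,
\eea
whose matrix is invertible when $C\ne0$, by (\ref{ratio}) and (\ref{overlap}). Finally, the form factors of the bosonic occupation follow from $b^\dag b=M-\frac N2-\sum_kS^z_k$.

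\section{Conclusions}

The hole-like Bethe Ansatz and the determinant of \cite{TF} both come from the recursion (\ref{rec}), which the Bethe amplitudes obey off shell. Together with the quadratic equations, it supplies enough components of the eigenvalue problem for commutativity to give all the others, through (\ref{key}). It also identifies the two representations of an eigenstate, and Cramer's rule solves it.

At no point does the reference state have to be a pseudovacuum, so the absence of a highest weight state for the boson causes no extra work. As by-products, the joint eigenspaces are one-dimensional in each sector, and every eigenstate has a hole-like representation in terms of its eigenvalues, apart from finitely many values of $\omega$ in each sector with $M<N$.

\end{document}
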